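\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\opnorm}[1]{\|#1\|_{\rm op}}

\title{An Elementary Proof of the Optimal Rate for Matrix Depth\\
under Huber's Contamination Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gao and Ren proved that the matrix of maximal depth estimates a covariance
matrix at the minimax rate $(p/n)\vee\epsilon^2$ under Huber's
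$\epsilon$-contamination model. Their proof rests on the sharp uniform deviation
inequality for Vapnik--Chervonenkis classes. We give a short, self-contained proof
that uses no VC dimension, covering numbers, symmetrization or concentration
inequality for suprema. Its ingredients are a fact about spheres, one exponential
moment and a telescoping sum. The same proof covers structured matrices and
elliptical distributions.
\end{abstract}

\section{Introduction}

A single corrupted observation can move the sample covariance matrix arbitrarily
far. Huber's model \cite{huber} gives a way to ask how much accuracy can be kept
when such observations are present. One observes i.i.d.\ vectors
$X_1,\dots,X_n\in\R^p$ with law $(1-\epsilon)N(0,\Sigma)+\epsilon Q$, where nothing
is known about $Q$, and wishes to estimate $\Sigma$.

Chen, Gao and Ren \cite{cgr} solved this problem with a matrix version of Tukey's
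depth. A matrix $A$ is deep if, in every direction $u$, the number $u^TAu$ is close
to being a median of the values $|u^TX_i|^2$. Their main theorem says that a deepest
matrix, once rescaled, has squared operator norm error of order
$(p/n)\vee\epsilon^2$. They also showed that no estimator does better. Related
notions of depth are studied in \cite{zhang,pvb}. Adrover and Ruiz \cite{ar} have
reworked the error bound to exhibit the maximum bias, and Bo\v{c}inec and Nagy
\cite{bn} have adapted its proof to $\alpha$-symmetric distributions.

The difficulty of the theorem lies in one step. Every slab $\{z:|u^Tz|\le b\}$ must
receive its expected share of the clean data, with error $O(\sqrt{p/n})$ and no
logarithmic factor. In \cite{cgr} this is obtained from a bound on the VC dimension
of slabs, Dudley's bound on the covering numbers of VC classes \cite{dudley}, the
entropy integral and McDiarmid's inequality. The simplest treatment we know of the
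general VC inequality is that of Csik\'os and Mustafa \cite{cm}, for finite set
systems. It proves a bound with a logarithmic loss by induction, derives a packing
lemma from it, and then chains through the packings. For Gaussian data, Bartl and
Mendelson \cite{bm} obtain finer estimates by generic chaining.

We prove the required estimate directly. On the first $k$ observations, any slab can
be imitated by a slab that is determined by at most $p$ of them. We take such
imitations along a geometric sequence of values of $k$. Two consecutive ones agree
on essentially all of the first $k$ observations. If their symmetric difference has
probability $\rho$, this agreement has probability about $e^{-k\rho}$. On the other
hand, the exponential moment of the difference of their counts, at parameter
$\lambda$, is at most about $e^{n\lambda^2\rho}$. At $\lambda=\sqrt{k/n}$ the two
factors cancel, \emph{whatever $\rho$ is}. So we never need to know how close two
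slabs are, and no nets or packings have to be built.

Several ideas here are borrowed. Conditioning on the few points that determine a set
is the sample compression argument of Littlestone and Warmuth \cite{lw}. Together
with the factor $(1-\rho)^k$, it is also the basis of the Clarkson--Shor method
\cite{cs}. Compression alone leaves a logarithm \cite{hk}, which we remove by
telescoping over scales, as in every chaining argument. The cancellation of a
variance term is in the spirit of offset processes \cite{lrs}. The final comparison
of depths follows \cite{dg,cgr}. What we have not found elsewhere is the combination
of these ideas in Lemmas \ref{lem:link} and \ref{lem:slab}.

Section \ref{sec:cov} states the results for covariance matrices, and Section
\ref{sec:ell} states them for elliptical distributions. Section \ref{sec:disc}
compares the argument with earlier ones. Section \ref{sec:proof} contains the proofs.

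We write $[n]=\{1,\dots,n\}$, $a\vee b=\max(a,b)$ and $a\wedge b=\min(a,b)$. The unit
sphere of $\R^p$ is $S^{p-1}$, the operator norm is $\opnorm{\cdot}$, and $\Phi$ is
the standard normal distribution function. For nonempty $S\subset[p]$, $\V_S$ is the
set of unit vectors supported in $S$.

\section{Robust Covariance Matrix Estimation}\label{sec:cov}

\subsection{Matrix Depth}

The depth of a symmetric matrix $A$ in a direction $u\in S^{p-1}$ is
\[
\D_u(A)=\frac1n\#\{i:|u^TX_i|^2\le u^TAu\}\ \wedge\
\frac1n\#\{i:|u^TX_i|^2\ge u^TAu\}.
\]
Given a set of directions $\U$ and a class $\F$ of positive semi-definite matrices,
let
\begin{equation}\label{eq:est}
\hat\Gamma\in\mathop{\rm argmax}_{A\in\F}\ \min_{u\in\U}\D_u(A),\qquad
\hat\Sigma=\hat\Gamma/\beta,\qquad\text{where }\Phi(\sqrt\beta)=3/4.
\end{equation}
A maximizer exists because the depth takes finitely many values. All our bounds hold
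for all maximizers simultaneously. Throughout this section the data have law
$(1-\epsilon)N(0,\Sigma)+\epsilon Q$, with $Q$ arbitrary and $\Sigma$ possibly
singular.

\subsection{General Covariance Matrix}

The following is the main theorem of \cite{cgr} (Theorem 3.1 there).

\begin{thm}\label{thm:main}
Let $\U=S^{p-1}$ and let $\F$ consist of all positive semi-definite matrices. There
are absolute constants $C,C_1>0$ with the following property. If $\epsilon<1/5$,
$\delta\in(0,1/2)$, $C_1(p+\log(1/\delta))<n$ and $\opnorm{\Sigma}\le M$, then with
probability at least $1-2\delta$,
\[
\opnorm{\hat\Sigma-\Sigma}^2\le
CM^2\left(\Big(\frac pn\vee\epsilon^2\Big)+\frac{\log(1/\delta)}n\right).
\]
\end{thm}

\subsection{Structured Covariance Matrix}

Structure is exploited by restricting the directions. Let
$S_1,\dots,S_m\subset[p]$ be nonempty sets of size at most $s$, let
$\delta\in(0,1/2)$, and put
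\begin{equation}\label{eq:r}
\U=\bigcup_{l=1}^m\V_{S_l},\qquad r=\sqrt{\frac{1+s+\log(m/\delta)}{n}}.
\end{equation}
The next result is the master theorem of \cite{cgr} (Theorem 7.1 there), in relative
form and with explicit constants.

\begin{thm}\label{thm:struct}
Let $\U$ and $r$ be as in \eqref{eq:r}. If $\epsilon<1/5$, $r\le1/1520$ and
$\beta\Sigma\in\F$, then with probability at least $1-2\delta$,
\[
|u^T(\hat\Sigma-\Sigma)u|\le54(\epsilon+38r)\,u^T\Sigma u
\qquad\text{for all }u\in\U.
\]
\end{thm}

It gives the banded and sparse rates of \cite[Theorems 3.3 and 3.6]{cgr}.

\begin{corollary}\label{cor}
Let $k\in[p]$ and $\Sigma\in\F$. Theorem \ref{thm:main} holds with $p$ replaced by
$D$, in both the assumption and the bound, in each of the following cases.
\begin{enumerate}
\item[(a)] $\F$ is the class of $A\succeq0$ with $A_{ij}=0$ for $|i-j|>k$, $\U$ is the
set of unit vectors supported on at most $2k$ consecutive coordinates, and
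$D=k+\log p$.
\item[(b)] $\F$ is the class of $A\succeq0$ whose off-diagonal entries vanish outside
some $k\times k$ principal submatrix, $\U$ is the set of unit vectors with at most
$2k$ nonzero entries, and $D=k\log(ep/k)$.
\end{enumerate}
\end{corollary}

\section{Extension to Elliptical Distributions}\label{sec:ell}

Let $Z\in\R^p$ be spherically symmetric, let $\Gamma\succeq0$, and let $P_\Gamma$ be
the law of $\Gamma^{1/2}Z$. The function $G(t)=\PP(|v^TZ|^2\le t)$ is the same for
all unit vectors $v$. We assume that $G$ is continuous at $1$, that $G(1)=1/2$, and
that for some $\tau\in(0,1/2)$ and $\kappa>0$,
\begin{equation}\label{eq:G}
|G(1+t)-1/2|\ge\tau\wedge\frac{|t|}{\sqrt\kappa}\qquad\text{for all }t\in\R.
\end{equation}
These conditions follow from the assumptions in Section 4 of \cite{cgr}.

\begin{thm}\label{thm:master}
Let the data have law $(1-\epsilon)P_\Gamma+\epsilon Q$ with $\Gamma\in\F$, and let
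$\U$ and $r$ be as in \eqref{eq:r}. If $\Delta=\epsilon+38r<\tau/2$, then with
probability at least $1-2\delta$,
\[
|u^T(\hat\Gamma-\Gamma)u|\le3\sqrt\kappa\,\Delta\,u^T\Gamma u
\qquad\text{for all }u\in\U.
\]
\end{thm}

The condition on $\Delta$ holds when $\epsilon<\tau/3$ and $r\le\tau/228$. Thus the
theorem contains the elliptical master theorem \cite[Theorem D.1]{cgr}. It also
implies all the results of Section \ref{sec:cov}.

\section{Discussion}\label{sec:disc}

\subsection{Comparison with Earlier Proofs}

Lemma \ref{lem:slab} below replaces the empirical process inequality
\cite[Lemma 7.3]{cgr} together with all the theory behind it. Its only probabilistic
tools are Markov's inequality and the union bound. Beyond these, we use Hoeffding's
inequality once, to count the outliers.

The proof still sums over scales, but the scales are initial segments of the sample
and not nets in a metric space. The arguments in \cite{cgr,cm} must first bound the
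size of a net at each radius and then control the fluctuations at that radius. Here
the first task is a count of subsets, and the second needs no radius. A single
inequality treats every link of the chain, and the chain ends when the sample is
exhausted.

\subsection{Scope}

Lemma \ref{lem:slab} is less general than the VC inequality, because it concerns
slabs of a fixed width under a spherically symmetric law. This suffices because the
depth comparison needs only three widths. The proof does not use the independence of
the outliers, so the theorems also hold when an adversary inspects a clean sample
and replaces any $\epsilon n$ of its points. We do not revisit the lower bounds of
\cite{cgr}, or its further results on bandable matrices, principal components and
non-centered data.

\section{Proofs of Main Results}\label{sec:proof}

\subsection{Auxiliary Lemmas}

Fix $b\ge0$ and points $z_1,\dots,z_n\in\R^d$. For $I\subset[n]$ with $|I|\le d$ and
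$\sigma\in\{-1,1\}^I$, let
\[
T(I,\sigma)=\{w\in S^{d-1}:w^Tz_i=\sigma_ib\text{ for all }i\in I\}.
\]
This is the intersection of a sphere with an affine subspace. If it is nonempty, it
is either connected or a pair of points. Hence each of its connected components
contains its lexicographically first point or its lexicographically last point. We
say that these two points are \emph{pinned by $I$}. If $T(I,\sigma)$ is empty, we
take both to be the first coordinate vector. A pinned direction is thus specified by
a \emph{label}, consisting of $I$, $\sigma$ and one bit. For a fixed label it is a
semialgebraic, hence measurable, function of $(z_i)_{i\in I}$ alone.

\begin{lemma}\label{lem:pin}
For every $u\in S^{d-1}$ and $k\in[n]$, there is a direction $v$, pinned by a subset
of $[k]$, such that for all $i\in[k]$,
\begin{equation}\label{eq:imitate}
|v^Tz_i|\le b\ \text{ if }\ |u^Tz_i|\le b,\qquad\quad
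|v^Tz_i|\ge b\ \text{ if }\ |u^Tz_i|>b.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the set of unit vectors $v$ that satisfy \eqref{eq:imitate} for all
$i\in[k]$. It is closed and contains $u$. Consider the pairs $(I,\sigma)$ such that
$I\subset[k]$, the vectors $(z_i)_{i\in I}$ are linearly independent, and
$T(I,\sigma)$ meets $R$. The empty set gives one such pair. Choose a pair with $|I|$
as large as possible, and write $T=T(I,\sigma)$.

Let $w\in R\cap T$ and $j\in[k]$. If $z_j$ lies in the span of $(z_i)_{i\in I}$, then
$v\mapsto v^Tz_j$ is constant on $T$. If it does not, then $|w^Tz_j|\ne b$, since
otherwise we could add $j$ to $I$. In both cases the $j$th condition in
\eqref{eq:imitate} holds on a neighborhood of $w$ in $T$. So $R\cap T$ is nonempty,
open and closed in $T$. It therefore contains a component of $T$, and with it a
direction pinned by $I$.
\end{proof}

The second lemma says that a centered function which vanishes on the first $k$
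observations has a small sum over all $n$ of them.

\begin{lemma}\label{lem:link}
Let $Z_1,\dots,Z_n$ be i.i.d.\ with law $P$ on $\R^d$, and fix $K\subset[n]$ and
$k\in[n]$. Let $g:\R^d\to[-1,1]$ be a function that depends measurably on
$(Z_i)_{i\in K}$ only and satisfies $\int g\,dP=0$. Let $E$ be the event that
$g(Z_i)=0$ for all $i\in[k]\setminus K$. Then for all $x>0$,
\[
\PP\Big(E\text{ occurs and }\Big|\sum_{i=1}^ng(Z_i)\Big|\ge x\sqrt{n/k}\Big)
\le2e^{2|K|-x}.
\]
\end{lemma}

\begin{proof}
Condition on $(Z_i)_{i\in K}$. Put $\rho=P\{z:g(z)\ne0\}$ and
$\lambda=\pm\sqrt{k/n}$. The conditional expectation of
$\II_E\exp(\lambda\sum_ig(Z_i))$ is a product of one factor for each index.
\begin{itemize}
\item An index in $K$ contributes at most $e$.
\item An index in $[k]\setminus K$ contributes $1-\rho\le e^{-\rho}$.
\item Any other index contributes
$\int e^{\lambda g}dP\le1+\lambda^2\rho\le e^{\lambda^2\rho}$, because
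$e^y\le1+y+y^2$ for $|y|\le1$.
\end{itemize}
Since $n\lambda^2=k$, the product is at most
\[
\exp\big(|K|-(k-|K|)\rho+k\rho\big)\le e^{2|K|}.
\]
Now apply Markov's inequality for each sign of $\lambda$.
\end{proof}

\begin{lemma}\label{lem:slab}
Let $Z_1,\dots,Z_n$ be i.i.d.\ and spherically symmetric in $\R^d$. Let $b\ge0$ be
such that $\PP(|u^TZ_1|=b)=0$, and put $\theta=\PP(|u^TZ_1|\le b)$, where $u$ is any
unit vector. For every integer $q\ge d$, with probability at least $1-e^{-q}$,
\[
\big|\#\{i:|u^TZ_i|\le b\}-n\theta\big|\le37\sqrt{nq}
\qquad\text{for all }u\in S^{d-1}.
\]
\end{lemma}

\begin{proof}
We may assume $q<n$. Write $f_u(z)=\II\{|u^Tz|\le b\}-\theta$, which has mean zero
for every unit vector $u$. Put $n_j=(4^jq)\wedge n$, and let $J\ge1$ be the first
index with $n_J=n$.

For $1\le j\le J$, let $\Hc_j$ be the list, indexed by labels, of the pairs $(f_v,I)$
in which $I\subset[n_j]$ and $v$ is pinned by $I$ with respect to $Z_1,\dots,Z_n$.
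Let $\Hc_0$ consist of the single pair $(0,[q])$. A signed set $(I,\sigma)$ is a
subset of $[4^jq]\times\{-1,1\}$ of size at most $q$. The bound
$\sum_{i\le q}\binom Ni\le(eN/q)^q$, valid for $N\ge q$, therefore gives
\[
|\Hc_j|\le2(2e\,4^j)^q\le4^{(j+2)q},\qquad
|\Hc_j|\,|\Hc_{j+1}|\le4^{(2j+5)q}\le e^{(3j+7)q}.
\]

For each $0\le j<J$, each $(h,I)\in\Hc_j$ and each $(h',I')\in\Hc_{j+1}$, apply Lemma
\ref{lem:link} with
\[
g=h'-h,\qquad K=I\cup I',\qquad k=n_j=4^jq,\qquad x=(4j+14)q.
\]
Note that $|g|\le1$ and $|K|\le2q$. The total probability of the exceptional events
is at most
\[
\sum_{j\ge0}e^{(3j+7)q}\cdot2e^{4q-(4j+14)q}=2\sum_{j\ge0}e^{-(j+3)q}\le e^{-q}.
\]
Outside these events, all such pairs satisfy
\begin{equation}\label{eq:links}
h'(Z_i)=h(Z_i)\ \ \forall i\in[n_j]\setminus(I\cup I')
\quad\Longrightarrow\quad
\Big|\sum_{i=1}^n(h'-h)(Z_i)\Big|\le\frac{4j+14}{2^j}\sqrt{nq}.
\end{equation}
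Moreover, a direction $v$ pinned by $I$ is independent of $Z_i$ for $i\notin I$. So,
almost surely, $|v^TZ_i|\ne b$ for all labels and all $i\notin I$.

Now let $u$ be any unit vector. By Lemma \ref{lem:pin} and the last observation, for
each $0\le j\le J$ there is $(h_j,I_j)\in\Hc_j$ such that
\[
h_j(Z_i)=f_u(Z_i)\qquad\text{for all }i\in[n_j]\setminus I_j.
\]
For $j=0$ this condition is vacuous and $h_0=0$. Each consecutive pair
$h_j,h_{j+1}$ then satisfies the premise of \eqref{eq:links}. Also, $h_J$ and $f_u$
differ at no more than $q$ observations, by at most $1$ at each. Writing
$f_u=(f_u-h_J)+\sum_{j<J}(h_{j+1}-h_j)$, we obtain
\[
\Big|\sum_{i=1}^nf_u(Z_i)\Big|\le q+\sqrt{nq}\sum_{j\ge0}\frac{4j+14}{2^j}
=q+36\sqrt{nq}\le37\sqrt{nq}.\qedhere
\]
\end{proof}

\subsection{Proofs of the Upper Bounds}

We prove Theorem \ref{thm:master} first and then specialize it.

\begin{proof}[Proof of Theorem \ref{thm:master}]
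Since $G$ has only countably many jumps, we can choose
$\eta\in(2\sqrt\kappa\Delta,3\sqrt\kappa\Delta)$ such that $G$ is continuous at
$1\pm\eta$. By \eqref{eq:G} and $2\Delta<\tau$,
\begin{equation}\label{eq:gap}
G(1-\eta)<\tfrac12-2\Delta,\qquad G(1+\eta)>\tfrac12+2\Delta.
\end{equation}

Take i.i.d.\ copies $Z_1,\dots,Z_n$ of $Z$. We may realize the sample so that
$X_i=\Gamma^{1/2}Z_i$ for all $i$ outside a set $O$ whose size is
$\mathrm{Binomial}(n,\epsilon)$. Put $q=\lceil s+\log(m/\delta)\rceil$, so that
$\sqrt{q/n}\le r$. By Hoeffding's inequality \cite{hoeffding},
$|O|\le n\epsilon+\sqrt{nq}$ except with probability $e^{-2q}$.

For each $l\in[m]$, the subspace $L_l=\Gamma^{1/2}\,\mathrm{span}(\V_{S_l})$ has
dimension at most $s\le q$. If it is nonzero, the orthogonal projections of the $Z_i$
on it are spherically symmetric in $L_l$. Apply Lemma \ref{lem:slab} to these
projections, with $b=\sqrt t$ for each nonnegative $t\in\{1-\eta,1,1+\eta\}$. The
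total probability of failure is at most
$3me^{-q}+e^{-2q}\le4\delta e^{-s}<2\delta$. The rest of the proof takes place on the
event that nothing fails.

For $u\in\U$ with $u^T\Gamma u>0$, define
\[
F_u(t)=\frac1n\#\{i:|u^TX_i|^2\le t\,u^T\Gamma u\}.
\]
The unit vector $v=\Gamma^{1/2}u/\sqrt{u^T\Gamma u}$ lies in some $L_l$, and
$|u^TX_i|^2=|v^TZ_i|^2\,u^T\Gamma u$ for $i\notin O$. Hence
\begin{equation}\label{eq:three}
|F_u(t)-G(t)|\le37r+|O|/n\le\Delta\qquad\text{for }t\in\{1-\eta,1,1+\eta\},
\end{equation}
the case $t<0$ being trivial. In particular,
$\D_u(\Gamma)\ge F_u(1)\wedge(1-F_u(1))\ge\frac12-\Delta$. If instead
$u^T\Gamma u=0$, then $u^TX_i=0$ for all $i\notin O$, and so
$\D_u(\Gamma)\ge1-\Delta$. As $\Gamma\in\F$, the definition of $\hat\Gamma$ yields
\begin{equation}\label{eq:deep}
\D_u(\hat\Gamma)\ge\tfrac12-\Delta\qquad\text{for all }u\in\U.
\end{equation}

Let $u\in\U$ with $u^T\Gamma u>0$. By \eqref{eq:gap} and \eqref{eq:three},
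\begin{align*}
u^T\hat\Gamma u<(1-\eta)\,u^T\Gamma u&\quad\Longrightarrow\quad
\D_u(\hat\Gamma)\le F_u(1-\eta)<\tfrac12-\Delta,\\
u^T\hat\Gamma u>(1+\eta)\,u^T\Gamma u&\quad\Longrightarrow\quad
\D_u(\hat\Gamma)\le1-F_u(1+\eta)<\tfrac12-\Delta.
\end{align*}
Likewise, if $u^T\Gamma u=0<u^T\hat\Gamma u$, then
$\D_u(\hat\Gamma)\le|O|/n\le\Delta<\frac12-\Delta$. Each of these contradicts
\eqref{eq:deep}. Therefore $|u^T(\hat\Gamma-\Gamma)u|\le\eta\,u^T\Gamma u$ for all
$u\in\U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:struct}]
Take $\Gamma=\beta\Sigma$ and $Z\sim N(0,I_p/\beta)$. On $[0,\infty)$ the function
$G(t)=2\Phi(\sqrt{\beta t})-1$ is continuous and concave, with $G(0)=0$ and
$G(1)=1/2$. Since $\sqrt\beta>2/3$, we have $G(9)>2\Phi(2)-1>19/20$. By concavity,
\[
|G(1+t)-1/2|\ge\frac{9/20}{8}\,|t|\ge\frac{|t|}{18}\qquad\text{for }-1\le t\le8.
\]
For all other $t$, the left side is at least $9/20$ by monotonicity. So \eqref{eq:G}
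holds with $\tau=9/20$ and $\sqrt\kappa=18$. Finally,
$\epsilon+38r<1/5+1/40=\tau/2$. Apply Theorem \ref{thm:master} and divide by $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use Theorem \ref{thm:struct} with $m=1$ and $S_1=[p]$. Then
$r^2\le2(p+\log(1/\delta))/n$, so $C_1=2\cdot1520^2$ ensures $r\le1/1520$. Taking the
supremum over $u\in S^{p-1}$ gives
$\opnorm{\hat\Sigma-\Sigma}\le54M(\epsilon+38r)$. Squaring gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $\U$ has the form \eqref{eq:r} with $s\le2k$. We can take $m\le p$ in case
(a) and $m\le(ep/k)^{2k}$ in case (b). In both cases $r^2$ is at most an absolute
constant times $(D+\log(1/\delta))/n$. Put $B=\hat\Sigma-\Sigma$ and
$\omega=\sup_{u\in\U}|u^TBu|$. By Theorem \ref{thm:struct}, it is enough to show that
$\opnorm{B}\le3\omega$.

In case (b), $B$ is block diagonal after a permutation of the coordinates, with
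blocks of size at most $2k$. Hence $\opnorm{B}=\omega$.

In case (a), we use the tapering identity of \cite{czz}. For a unit vector $x$ and an
interval $W\subset\mathbb Z$, let $x_W$ be $x$ with its coordinates outside $W$ set
to zero. Summing over all intervals with $l$ elements, define
\[
a_l=\sum_{|W|=l}x_W^TBx_W=\sum_{i,j}(l-|i-j|)_+\,B_{ij}x_ix_j.
\]
For $l\le2k$ we have $|a_l|\le\omega\sum_{|W|=l}\|x_W\|^2=l\omega$. Since $B_{ij}=0$
for $|i-j|>k$, we also have $k\,x^TBx=a_{2k}-a_k$. Thus $|x^TBx|\le3\omega$.
\end{proof}

\end{document}
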